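\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\nx}{{\circ}}
\newcommand{\ps}{\Diamond}
\newcommand{\nec}{\Box}
\newcommand{\nb}{\blacksquare}
\newcommand{\U}{\mathbin{\mathsf U}}
\newcommand{\R}{\mathbin{\mathsf R}}
\newcommand{\A}{\mathsf A}
\newcommand{\itle}{\mathsf{ITL}^{\mathsf e}}
\newcommand{\GTL}{\mathsf{GTL}}
\newcommand{\CI}{\mathsf{CI}}
\newcommand{\PTL}{\mathsf{PTL}}
\newcommand{\Sim}{\mathrm{Sim}}
\newcommand{\Lb}{\mathcal L_{\nec}}
\newcommand{\Ldb}{\mathcal L_{\ps\nec}}
\newcommand{\Lur}{\mathcal L_{\mathsf{UR}}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
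\newcommand{\step}{\rightsquigarrow}

\begin{document}

\title[Axiomatizing intuitionistic linear temporal logic]{The axiomatization problem for intuitionistic linear temporal logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An \emph{expanding poset} is a partial order with a monotone self-map. Reading the order intuitionistically and the map as the passage of time yields the intuitionistic linear temporal logic $\itle$. Finite Hilbert calculi are known when `henceforth' is removed or co-implication is added, but the axiomatization of $\itle$ itself has remained open. We show that $\itle$ is not finitely axiomatizable, with or without `until' and `release', and that an explicit infinite family of induction principles for chains of worlds axiomatizes it. We reach both conclusions for G\"odel temporal logic with `next', `eventually' and `henceforth' as well, and show that the classical product $\PTL\times\mathsf K$ is not finitely axiomatizable.
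\end{abstract}

\maketitle

\section{Introduction}

Linear temporal logic has a very short complete calculus. A few axioms say that `next' is a function, the other tenses are unfolded by one step, and one induction principle does the rest \cite{LP}. Intuitionistic versions of this logic have been proposed for staged computation \cite{Davies}, answer set programming \cite{CP} and topological dynamics \cite{FD18}. One would expect the same axioms, with minor repairs, to be complete for them too, but for the principal Kripke semantics no such repair has been found. We show that no finite repair exists, and we identify the principles that are missing.

\subsection{The axiomatization problem}

The logic $\itle$ of expanding posets was introduced by Boudou, Di\'eguez and Fern\'andez-Duque \cite{BDF17}, who proved it decidable. Balbiani et al.\ \cite{BBDF} extended this to `until' and `release'. Candidate calculi were studied by Boudou et al.\ \cite{BDFK}. They showed that the usual axioms do not derive the valid \emph{constant domain} formula $\nec(\varphi\vee\psi)\to\nec\varphi\vee\ps\psi$, and left open whether adding it gives completeness.

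The known completeness theorems for finite Hilbert calculi change either the language or the frames. The fragment without `henceforth' is axiomatized in \cite{DF18,BDF22}, and the here-and-there variant in \cite{BD}. Closest to our work is that of Fern\'andez-Duque, McLean and Zenger \cite{FMZ}, who gave a finite complete calculus after adding co-implication to the language; see also \cite{Zenger}. Aguilera et al.\ \cite{ADFMb} did the same for G\"odel temporal logic, again with co-implication. There are also ill-founded and cyclic sequent systems \cite{AGLZ,MT}. None of these results tells us whether $\itle$ has a finite Hilbert calculus in its own language.

\subsection{Non-deterministic quasimodels}

Our tool is the method that Fern\'andez-Duque \cite{FD18}, building on \cite{FD09}, used to decide a topological relative of $\itle$. The state of a model at one instant is summarized by a finite labelled tree, called a \emph{moment}, and up to simulation there are only finitely many moments. The transition function is replaced by a non-deterministic relation between moments. A model is recovered from paths along which all eventualities are realized.

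In the topological setting it suffices to realize the eventualities of the root of a moment, since nearby points need only accompany the root for a long finite time. In a poset they accompany it forever. If $x\le y$, an inductive argument about the orbit of $y$ may therefore need an invariant that relates the state of $y$ to the state of $x$. A formula evaluated at $y$ cannot look down to $x$, and a formula evaluated at $x$ cannot single out $y$. Co-implication supplies the downward view. Without it, the invariant has to be written into the axiom.

\subsection{Our results}

We prove the following.
\begin{enumerate}
\item $\itle$ is axiomatized by basic laws together with \emph{chain induction}, which is induction for classical properties of finite chains of worlds (Theorem \ref{ThmComplete}).
\item No finite calculus whose rules preserve validity in each model is complete for $\itle$ (Theorem \ref{ThmFinite}). Both (1) and (2) hold with or without `until' and `release'.
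\item Chain induction for chains of length two, with two familiar axioms, is complete for G\"odel temporal logic (Theorem \ref{ThmGComplete}). Without `until' and `release', neither this logic nor $\itle$ can be axiomatized with finitely many variables (Theorem \ref{ThmVariables}).
\item The product $\PTL\times\mathsf K$ is not finitely axiomatizable (Theorem \ref{ThmProduct}).
\end{enumerate}

For the negative results we construct structures that violate chain induction. A short formula must confuse two of their points. This confusion creates enough non-determinism to unwind the structure into a genuine model.

Several ingredients are borrowed. Irreducible trees and realizing paths come from \cite{FD18}. Simulation formulas, and induction over the reachable states, are used in \cite{DF18,BDF22,FMZ}. Our nested implications are the usual reading of linear nested sequents \cite{Lellmann}. Pigeonhole arguments against finite axiomatizations are classical \cite{MSS}, and were applied to related logics in \cite{FD14,KM}. The chain induction axioms and the structures that separate them are, to our knowledge, new.

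\subsection*{Layout}
\begin{itemize}[align=left]
\item[\S\ref{SecSyntax}.] Languages, models and calculi.
\item[\S\ref{SecLabel}.] Labelled systems, quasimodels and their unwinding.
\item[\S\ref{SecSim}.] Simulations and irreducible trees.
\item[\S\ref{SecChain}.] The chain induction calculus and its soundness.
\item[\S\ref{SecComplete}.] Completeness of chain induction.
\item[\S\ref{SecFinite}.] Incompleteness of all finite calculi.
\item[\S\ref{SecSpecial}.] G\"odel temporal logic and classical products.
\item[\S\ref{SecConc}.] A summary and some questions.
\end{itemize}

\section{Syntax and Semantics}\label{SecSyntax}

The language $\Lur$ is built from variables and $\bot$ using $\wedge,\vee,\to$ and the tenses $\nx$ (`next'), $\U$ (`until') and $\R$ (`release'). We define $\neg,\top,\leftrightarrow$ as usual, and put $\ps\psi=\top\U\psi$ and $\nec\psi=\bot\R\psi$. The language $\Ldb$ allows $\U$ and $\R$ only in these two forms, and $\Lb$ also omits $\ps$. Unless we say otherwise, we work in any one of these three languages, and all formulas, substitutions and instances of schemes belong to it.

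\begin{defn}\label{DefModel}
An \emph{expanding poset} is a triple $(W,\le,S)$, where $\le$ is a partial order on $W$ and $S\colon W\to W$ is monotone. A \emph{model} also assigns an upward closed set to each variable. The connectives $\bot,\wedge,\vee$ are evaluated pointwise, and
\begin{itemize}
\item $x\models\varphi\to\psi$ if every $y\ge x$ that satisfies $\varphi$ satisfies $\psi$;
\item $x\models\nx\varphi$ if $Sx\models\varphi$;
\item $x\models\varphi\U\psi$ if, for some $n\geq 0$, $S^nx\models\psi$ and $S^ix\models\varphi$ for all $i<n$;
\item $x\models\varphi\R\psi$ if, for all $n\geq 0$, $S^nx\models\psi$ or $S^ix\models\varphi$ for some $i<n$.
\end{itemize}
A formula is \emph{valid} in a model if it holds at every point. The logic $\itle$ consists of the formulas valid in all models.
\end{defn}

Truth is \emph{persistent}: the points satisfying a formula form an upward closed set.

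For a poset $P$, the \emph{product} $P\times\N$ is the expanding poset with $S(x,t)=(x,t+1)$, in which $(x,t)\le(y,t')$ if $x\le y$ and $t=t'$. A model on $P\times\N$ is \emph{linear} if $P$ is a linear order. It is a \emph{fork model} if $P$ is a \emph{fork}, that is, $P$ has a least element and all its other elements are maximal.

\begin{defn}
A \emph{rule} is an expression $\varphi_1,\dots,\varphi_n/\psi$, and an \emph{axiom} is a rule with $n=0$. A \emph{calculus} is a set of rules, and it \emph{derives} the formulas generated by their substitution instances. A rule is \emph{sound} for a class of models if its conclusion is valid in each model of the class in which its premises are valid.

The \emph{standard rules} are modus ponens, $\varphi/\nx\varphi$ and $\varphi/\nec\varphi$. A logic is \emph{finitely axiomatizable} if it is the set of formulas derived from finitely many axioms by the standard rules.
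\end{defn}

The standard rules are sound for all models. The following formulas will defeat every finite calculus.

\begin{exam}\label{ExChi}
For $p\ge2$, with indices in $\Z_p$, let $\chi_p$ be
\[
\nec\bigwedge_{i}\Big((\nx a_{i+1}\to a_i)\wedge\big(a_i\vee(b_i\to q\wedge\nx b_{i+1})\big)\Big)\ \to\ a_0\vee(b_0\to\nec q).
\]
Suppose that $x$ satisfies the antecedent, $x\not\models a_0$, and $y\ge x$ satisfies $b_0$. By induction on $n$, we have $S^nx\not\models a_n$ and $S^ny\models b_n\wedge q$. Hence $y\models\nec q$, and so $\chi_p\in\itle$. The invariant here says that two counters modulo $p$, one kept at $x$ and one at $y$, agree.
\end{exam}

\section{Labelled Systems and Quasimodels}\label{SecLabel}

We will often meet structures that obey the local laws of temporal logic but may postpone a promise forever. This section gives conditions under which a model can be extracted from them.

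\begin{defn}
A \emph{weak model} is an expanding poset with a persistent relation $\models$ between points and formulas. It must obey the clauses for $\bot,\wedge,\vee,\to,\nx$, and make the following formulas true everywhere:
\begin{equation}\label{EqFix}
\varphi\U\psi\leftrightarrow\psi\vee(\varphi\wedge\nx(\varphi\U\psi)),\qquad
\varphi\R\psi\leftrightarrow\psi\wedge(\varphi\vee\nx(\varphi\R\psi)).
\end{equation}
\end{defn}

Every model is a weak model. For this section and the next, fix a weak model on $(W,\le,S)$ and a finite set $\Sigma$ of formulas closed under subformulas.

The \emph{type} of $x\in W$ is $\ell(x)=\{\varphi\in\Sigma:x\models\varphi\}$. A pair of types is \emph{sensible} if it has the form $(\ell(x),\ell(Sx))$. An \emph{eventuality} of a type $t$ is a formula $\varphi\U\psi\in t$ or a formula $\varphi\R\psi\in\Sigma\setminus t$. A type $t'$ \emph{realizes} it if $\psi\in t'$ in the first case, and if $\psi\notin t'$ in the second. By \eqref{EqFix}, if $(t,t')$ is sensible, then every eventuality of $t$ that $t$ does not realize is an eventuality of $t'$.

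\begin{defn}
A \emph{labelled poset} is a poset $X$ with a monotone map $\lambda$ into the types, ordered by inclusion, with the following property. Whenever $(\varphi\to\psi)\in\Sigma\setminus\lambda(x)$, some $y\ge x$ has $\varphi\in\lambda(y)$ and $\psi\notin\lambda(y)$.

A \emph{realizing system} is a labelled poset with a monotone self-map $S$ such that, for every $x$, the pair $(\lambda(x),\lambda(Sx))$ is sensible, and each eventuality of $\lambda(x)$ is realized by some $\lambda(S^nx)$.
\end{defn}

\begin{lem}\label{LemTruth}
In a realizing system, let each variable $q$ hold at those $x$ with $q\in\lambda(x)$. In the resulting model, $x\models\varphi$ if and only if $\varphi\in\lambda(x)$, for all $\varphi\in\Sigma$.
\end{lem}

\begin{proof}
Use induction on formulas. Labels are types, which settles $\bot,\wedge,\vee$. If $(\varphi\to\psi)\in\lambda(x)$, $y\ge x$ and $\varphi\in\lambda(y)$, then $\psi\in\lambda(y)$ by monotonicity. The converse is part of the definition of a labelled poset. The case of $\nx$ follows from sensibility.

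Put $t_n=\lambda(S^nx)$. By \eqref{EqFix}, $\varphi\U\psi\in t_n$ exactly when $\psi\in t_n$, or $\varphi\in t_n$ and $\varphi\U\psi\in t_{n+1}$. If $\varphi\U\psi\in t_0$, take the least $n$ with $\psi\in t_n$. The equivalence gives $\varphi\in t_i$ for all $i<n$. Conversely, given such an $n$, apply the equivalence from $n$ down to $0$. The case of $\R$ is the same argument applied to the complements of the labels.
\end{proof}

Our quasimodels differ from those of \cite{FD18} in that a path must carry the entire moment along while it realizes an eventuality of any one node.

\begin{defn}
A \emph{moment} is a finite labelled poset. A \emph{quasimodel} is a set of moments with a relation $\step$ such that
\begin{enumerate}
\item every moment has a $\step$-successor;
\item if $T\step T'$, then $T$ is a subposet of $T'$, and $(\lambda_T(v),\lambda_{T'}(v))$ is sensible for all $v\in T$;
\item\label{ItReal} for every $T$, every $v\in T$ and every eventuality $e$ of $\lambda_T(v)$, there is a path $T=T_0\step\dots\step T_n$, with $n\geq 0$, such that $\lambda_{T_n}(v)$ realizes $e$.
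\end{enumerate}
A path $T_0\step T_1\step\cdots$ is \emph{realizing} if, for all $n$ and $v\in T_n$, each eventuality of $\lambda_{T_n}(v)$ is realized by $\lambda_{T_k}(v)$ for some $k\ge n$.
\end{defn}

\begin{lem}\label{LemPath}
Every moment $T$ of a quasimodel begins a realizing path. Moreover, each label of $T$ is the set of formulas of $\Sigma$ true at some point of a model.
\end{lem}

\begin{proof}
We extend a finite path in rounds. If the path ends in $T_n$, list the pairs $(v,e)$ with $v\in T_n$ and $e$ an eventuality of $\lambda_{T_n}(v)$, and treat them in turn. If $e$ has not been realized at $v$ since time $n$, it is still an eventuality of $v$ at the end of the current path. We then extend the path until it is realized. Each round ends with one more step. An eventuality present at any time is either realized before the next round begins or appears on that round's list, so the limit path is realizing.

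Now order the pairs $(v,n)$ with $v\in T_n$ as the disjoint union of the $T_n$, label them as in $T_n$, and put $S(v,n)=(v,n+1)$. This is a realizing system, and Lemma \ref{LemTruth} applies.
\end{proof}

\section{Simulations and Irreducible Trees}\label{SecSim}

We need to move a tree from one part of a weak model to another, using only a bounded amount of information.

\begin{defn}
A \emph{$\Sigma$-tree} is a finite tree $T$, with its root as least element, and a monotone labelling $\lambda$ by subsets of $\Sigma$. A \emph{simulation} of $T$ is a monotone map $g\colon T\to W$ with $\ell(g(v))=\lambda(v)$ for all $v$. We say that $T$ \emph{occurs above} $x$ if some simulation sends its root to a point $y\ge x$.
\end{defn}

If the root of $T$ has label $t$ and immediate subtrees $T_1,\dots,T_n$, put
\[
\Sim(T)=\bigwedge t\to\Big(\bigvee(\Sigma\setminus t)\vee\bigvee_i\Sim(T_i)\Big).
\]
By induction on $T$, the formula $\Sim(T)$ fails at $x$ exactly when $T$ occurs above $x$.

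A $\Sigma$-tree is \emph{irreducible} if no node has the same label as its parent and no two sibling subtrees are isomorphic.

\begin{lem}\label{LemIrr}
There are finitely many irreducible $\Sigma$-trees up to isomorphism. Every $\Sigma$-tree occurs above the same points as some irreducible one.
\end{lem}

\begin{proof}
Labels increase strictly along the branches of an irreducible tree, so its height is bounded. Finiteness follows by induction on the height.

If a node has the same label as its parent, delete it and attach its children to the parent. If two sibling subtrees are isomorphic, delete one. In either case there are monotone, label-preserving maps in both directions between the old and the new tree, so they occur above the same points. Each operation decreases the number of nodes, so we eventually reach an irreducible tree.
\end{proof}

Let $\Sigma^+$ consist of $\Sigma$ and one formula $\Sim(T)$ for each isomorphism class of irreducible trees. The \emph{profile} of a point is the set of formulas of $\Sigma^+$ true at it. By Lemma \ref{LemIrr}, the same $\Sigma$-trees occur above any two points with the same profile.

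\begin{lem}\label{LemMove}
Let $g$ be a simulation of $T$, and let $v_1<\dots<v_d$ be the path from the root to a node $v_d$. Suppose that $y_1\le\dots\le y_d$ and that each $y_j$ has the same profile as $g(v_j)$. Then $T$ has a simulation $h$ with $h(v_j)=y_j$ for all $j$.
\end{lem}

\begin{proof}
The rest of $T$ consists of subtrees rooted at children of the nodes $v_j$. A subtree attached at $v_j$ occurs above $g(v_j)$, and hence above $y_j$. Combine the resulting simulations with the assignment $v_j\mapsto y_j$.
\end{proof}

\begin{lem}\label{LemSaturate}
Let $g$ be a simulation of a $\Sigma$-tree $T$. By repeatedly attaching leaves, $T$ can be extended to a moment with a simulation extending $g$.
\end{lem}

\begin{proof}
Let $(\varphi\to\psi)\in\Sigma\setminus\lambda(v)$. By persistence, $\psi\notin\lambda(v)$, so if $\varphi\in\lambda(v)$ then $v$ is its own witness. Otherwise choose $y\ge g(v)$ that satisfies $\varphi$ but not $\psi$. Attach to $v$ a leaf labelled $\ell(y)$, and send it to $y$. Do this for all nodes, including the new ones. Each new node has a strictly larger label than its parent, so the process terminates.
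\end{proof}

\section{Chain Induction}\label{SecChain}

A \emph{$d$-chain} is a tuple $\vec x=(x_1,\dots,x_d)$ with $x_1\le\dots\le x_d$. It is \emph{above} $x$ if $x\le x_1$. Applying $S$ to each entry gives a $d$-chain $S\vec x$.

\begin{defn}
A \emph{$d$-condition} is a Boolean combination of expressions $[\varphi]_j$, where $\varphi$ is a formula and $1\le j\le d$. It is evaluated classically on $d$-chains, with $[\varphi]_j$ meaning $x_j\models\varphi$. We write $-,\sqcap,\sqcup,\supset$ for the classical connectives. The condition $\nx\Theta$ results from $\Theta$ by replacing each $[\varphi]_j$ by $[\nx\varphi]_j$.
\end{defn}

Thus $\vec x$ satisfies $\nx\Theta$ exactly when $S\vec x$ satisfies $\Theta$. Conditions are not formulas, but we can quantify over them intuitionistically.

Let $\Delta$ be the set of formulas $\varphi$ such that some $[\varphi]_j$ occurs in $\Theta$. For a tuple $\tau=(t_1,\dots,t_d)$ of subsets of $\Delta$, define
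\[
\nu^\tau_{d+1}=\bot,\qquad \nu^\tau_j=\bigwedge t_j\to\Big(\bigvee(\Delta\setminus t_j)\vee\nu^\tau_{j+1}\Big).
\]
Let $\A\Theta$ be the conjunction of the formulas $\nu_1^\tau$ for all $\tau$ that falsify $\Theta$, where $\tau$ makes $[\varphi]_j$ true when $\varphi\in t_j$.

\begin{lem}\label{LemAll}
In a weak model, $x\models\A\Theta$ if and only if every $d$-chain above $x$ satisfies $\Theta$.
\end{lem}

\begin{proof}
Unfolding the definition, $\nu^\tau_1$ fails at $x$ exactly when there is a $d$-chain above $x$ whose $j$-th entry satisfies all of $t_j$ and none of $\Delta\setminus t_j$, for each $j$.
\end{proof}

\begin{defn}
The \emph{basic calculus} consists of the standard rules, the axioms of intuitionistic propositional logic, the schemes \eqref{EqFix}, and
\[
\neg\nx\bot,\qquad \nx(\varphi\vee\psi)\to\nx\varphi\vee\nx\psi,\qquad \nx(\varphi\to\psi)\to(\nx\varphi\to\nx\psi).
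\]
The calculus $\CI$ adds, for all $d\ge1$ and all $d$-conditions $\Theta$, the \emph{chain induction} axioms
\begin{align}
\nec\A\big(\Theta\supset([\psi]_d\sqcap\nx\Theta)\big)&\to\A\big(\Theta\supset[\varphi\R\psi]_d\big),\label{EqCR}\\
\nec\A\big(\Theta\supset(-[\psi]_d\sqcap\nx\Theta)\big)&\to\A\big(\Theta\supset-[\varphi\U\psi]_d\big).\label{EqCU}
\end{align}
\end{defn}

\begin{prop}\label{PropSound}
Every formula derivable in $\CI$ belongs to $\itle$.
\end{prop}

\begin{proof}
Only chain induction needs comment. Let $x$ satisfy the antecedent of \eqref{EqCR}, and let $\vec x$ be a chain above $x$ that satisfies $\Theta$. The chain $S^n\vec x$ is above $S^nx$, so by induction it satisfies $\Theta$ and $[\psi]_d$ for every $n$. Hence $x_d\models\varphi\R\psi$. For \eqref{EqCU}, the same argument shows that $\psi$ fails along the whole orbit of $x_d$.
\end{proof}

\begin{exam}
For $d=1$ and $\Theta=[\psi]_1$, axiom \eqref{EqCR} expresses the usual induction principle $\nec(\psi\to\nx\psi)\to(\psi\to\nec\psi)$. The invariant $[\nec(\varphi\vee\psi)]_1\sqcap-[\ps\psi]_1$ yields the constant domain formula. The invariant behind $\chi_p$ is the $2$-condition $\bigsqcup_i(-[a_i]_1\sqcap[b_i]_2)$.
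\end{exam}

\section{Completeness}\label{SecComplete}

Let $\Lambda$ extend the basic calculus by axioms. A \emph{prime theory} is a set of formulas that contains the theorems of $\Lambda$, is closed under modus ponens, omits $\bot$, and contains a disjunct of each of its disjunctions. Order the prime theories by inclusion, put $Sx=\{\varphi:\nx\varphi\in x\}$, and let $x\models\varphi$ mean $\varphi\in x$.

The axioms and rule for $\nx$ ensure that $Sx$ is a prime theory. The usual prime extension lemma shows that we obtain a weak model, the \emph{canonical} one, in which exactly the theorems of $\Lambda$ hold everywhere. Fix $\Sigma$ as before. The profile of a chain is the tuple of the profiles of its entries.

\begin{lem}\label{LemReach}
Suppose that $\Lambda$ contains chain induction for $d$. Let $\vec x$ be a $d$-chain in its canonical weak model, and let $e$ be an eventuality of $\ell(x_d)$. Then there are $d$-chains $\vec y^{\,0},\dots,\vec y^{\,n}$ such that
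\begin{enumerate}
\item $\vec y^{\,0}$ has the same profile as $\vec x$;
\item $\vec y^{\,i+1}$ has the same profile as $S\vec y^{\,i}$, for $i<n$;
\item $\ell(y^n_d)$ realizes $e$.
\end{enumerate}
\end{lem}

\begin{proof}
Draw an edge from the profile of $\vec y$ to that of $S\vec y$, for every $d$-chain $\vec y$. Since $\Sigma^+$ is finite, there is a $d$-condition $\Theta$ saying that the profile of a chain is reachable from that of $\vec x$. Every chain satisfies $\Theta\supset\nx\Theta$. It suffices to find a chain that satisfies $\Theta$ and whose last entry realizes $e$, since we can then choose a witnessing chain for each edge of a path to its profile.

Suppose there is none, and let $e=\varphi\R\psi$. Then every chain satisfies $\Theta\supset([\psi]_d\sqcap\nx\Theta)$. By Lemma \ref{LemAll}, the formula $\A(\Theta\supset([\psi]_d\sqcap\nx\Theta))$ holds everywhere, so it is a theorem of $\Lambda$. Necessitation and \eqref{EqCR} show that $\A(\Theta\supset[\varphi\R\psi]_d)$ is a theorem too. As $\vec x$ is above $x_1$ and satisfies $\Theta$, we get $x_d\models\varphi\R\psi$, a contradiction. If $e=\varphi\U\psi$, use \eqref{EqCU} in the same way.
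\end{proof}

Now take $\Lambda=\CI$. Let $\mathcal Q$ be the set of $\Sigma$-trees, with nodes from a fixed infinite set, that are moments and have a simulation. Put $T\step T'$ if the underlying tree of $T'$ arises from that of $T$ by repeatedly attaching leaves, and $T$ has a simulation $h$ with $\lambda_{T'}(v)=\ell(Sh(v))$ for all $v\in T$.

\begin{prop}\label{PropQuasi}
$(\mathcal Q,\step)$ is a quasimodel.
\end{prop}

\begin{proof}
Given a simulation $h$ of $T\in\mathcal Q$, relabel each $v\in T$ by $\ell(Sh(v))$. The map $S\circ h$ is a simulation of the relabelled tree. Lemma \ref{LemSaturate} extends this tree to some $T'\in\mathcal Q$ with a simulation extending $S\circ h$, and $T\step T'$. So every moment has a successor. Sensibility is immediate from the definition of $\step$.

For condition (\ref{ItReal}), let $g$ be a simulation of $T$, let $e$ be an eventuality of $\lambda_T(v)$, and let $v_1<\dots<v_d=v$ be the path from the root. Apply Lemma \ref{LemReach} to $(g(v_1),\dots,g(v_d))$. We construct moments $T_i$ with simulations $g_i$ that send $(v_1,\dots,v_d)$ to a chain with the same profile as $\vec y^{\,i}$.

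Start with $T_0=T$ and $g_0=g$. Given $T_i$ with $i<n$, Lemma \ref{LemMove} provides a simulation $h$ of $T_i$ that sends $(v_1,\dots,v_d)$ to $\vec y^{\,i}$. The first paragraph gives a successor $T_{i+1}$ and a simulation $g_{i+1}$ extending $S\circ h$. Attaching leaves does not alter the path to $v$, and $g_{i+1}$ sends this path to $S\vec y^{\,i}$, as required. Finally, $\lambda_{T_n}(v)=\ell(y^n_d)$ realizes $e$.
\end{proof}

\begin{thm}\label{ThmComplete}
In each of $\Lb$, $\Ldb$ and $\Lur$, the calculus $\CI$ derives exactly the formulas of $\itle$.
\end{thm}

\begin{proof}
Soundness is Proposition \ref{PropSound}. If $\varphi$ is not derivable, let $\Sigma$ be its set of subformulas and let $x$ be a prime theory omitting $\varphi$. By Lemma \ref{LemSaturate}, the one-node tree labelled $\ell(x)$ extends to a member of $\mathcal Q$. Proposition \ref{PropQuasi} and Lemma \ref{LemPath} give a model that falsifies $\varphi$.
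\end{proof}

\section{Finite Calculi Are Incomplete}\label{SecFinite}

We now construct a weak model that refutes $\chi_p$ but obeys every short sound rule. We work in $\Lur$, which covers the smaller languages as well.

\subsection{A weak model with gaps in time}

Fix a prime $p$. The poset $\mathfrak P_p$ has \emph{lower points} $l_i$ for $i\in\Z_p$, and \emph{upper points} $(n,j)\in\Z\times\Z$. We call $\{n\}\times\Z$ \emph{block $n$}, and say that it is \emph{active} if $n$ is even and \emph{idle} if $n$ is odd. The \emph{phase} of an upper point is
\[
\mathrm{ph}(n,j)=j+\lfloor n/2\rfloor \bmod p .
\]
The only strict inequalities are $l_i<v$ for $v\in N_i$, where
\[
N_i=\{(n,j): n\text{ is odd, or } j\equiv i \pmod p\}.
\]
Put $Sl_i=l_{i+1}$ and $S(n,j)=(n,j+1)$. Then $S$ maps $N_i$ onto $N_{i+1}$, so it is monotone. Every upper point lies in some $N_i$, and idle points lie in all of them.

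We evaluate formulas as in Definition \ref{DefModel}, with one exception. At upper points, $\U$ and $\R$ refer to the lexicographic order $\preceq$ instead of the orbit:
\begin{itemize}
\item $v\models\varphi\U\psi$ if some $w\succeq v$ satisfies $\psi$, and all $w'$ with $v\preceq w'\prec w$ satisfy $\varphi$;
\item $v\models\varphi\R\psi$ if, for all $w\succeq v$, either $w$ satisfies $\psi$ or some $w'$ with $v\preceq w'\prec w$ satisfies $\varphi$.
\end{itemize}

For odd $n$ and $m\ge1$, define the \emph{stretch}
\[
I^m_n=\{v:(n-1,m)\preceq v\preceq(n+1,-m)\}.
\]
It consists of an idle block and the adjacent tails of two active blocks. A set is \emph{$m$-stable} if its upper part is invariant under $(n,j)\mapsto(n+2p,j)$ and, within each stretch $I^m_n$, membership depends only on the phase. It is \emph{stable} if it is $m$-stable for some $m$, and hence for all larger $m$. A valuation is \emph{stable} if its values are stable and upward closed.

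\begin{lem}\label{LemStable}
Under a stable valuation, $\mathfrak P_p$ is a weak model in which every formula defines a stable set.
\end{lem}

\begin{proof}
The laws \eqref{EqFix} hold at each point because $Sv$ is the immediate $\preceq$-successor of $v$. For persistence, only $\U$ and $\R$ need attention. Let $v\in N_i$. If $l_i\models\varphi\U\psi$, a finite part of the orbit of $l_i$ witnesses this, and by induction so does the corresponding part of the orbit of $v$. If $l_i\models\varphi\R\psi$, then either there is again a finite witness, or $\psi$ holds at all lower points. In the latter case $\psi$ holds at all upper points, so $v\models\varphi\R\psi$.

For stability, invariance under translation is clearly preserved. Upper points are maximal, so the propositional connectives act on them as Boolean operations. If $\varphi$ is $m$-stable, then $\nx\varphi$ is $(m+1)$-stable.

Let $\varphi$ and $\psi$ be $m$-stable, and fix an odd $n$. If $\varphi$ is true and $\psi$ false throughout the interval $I^m_n$, then $\varphi\U\psi$ has a constant truth value there. Otherwise, at some phase $\psi$ is true or $\varphi$ is false. For $v\in I^{m+p}_n$, the points $v,Sv,\dots,S^{p-1}v$ lie in $I_n^m$ and have all phases. They therefore decide $\varphi\U\psi$ at $v$, in a way that depends only on $\mathrm{ph}(v)$. So $\varphi\U\psi$ is $(m+p)$-stable. On upper points $\R$ is the Boolean dual of $\U$, which finishes the proof.
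\end{proof}

\begin{lem}\label{LemRefute}
Some stable valuation on $\mathfrak P_p$ refutes $\chi_p$.
\end{lem}

\begin{proof}
Let $a_i$ hold everywhere except at $l_i$. Let $b_i$ hold at the upper points of phase $i$. Let $q$ hold at all upper points except those $(n,0)$ with $n$ even and $\mathrm{ph}(n,0)\ne0$. These sets are $1$-stable and upward closed.

The formula $\nx a_{i+1}\to a_i$ holds everywhere. To check $a_i\vee(b_i\to q\wedge\nx b_{i+1})$, we need only consider $l_i$. Let $v\in N_i$ have phase $i$. Then $Sv$ has phase $i+1$. If $v=(n,0)$ with $n$ even, then $v\in N_i$ forces $i=0$, so $v\models q$. All other upper points satisfy $q$ as well. Hence $l_0$ satisfies the antecedent of $\chi_p$.

On the other hand, $\nec q$ fails at every upper point, and $N_0$ contains an idle point of phase $0$. So the consequent fails at $l_0$.
\end{proof}

\subsection{Unwinding into a fork model}

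\begin{lem}\label{LemUnwind}
Let $\Sigma$ be closed under subformulas, with at most $s$ elements, and let $p>2^{s+2^s}$. For every stable valuation on $\mathfrak P_p$, there is a fork model in which exactly the same $\Sigma$-types occur.
\end{lem}

\begin{proof}
Choose $m$ such that all formulas of $\Sigma$ are $m$-stable, and put $M_i=\{\ell(v):v\in N_i\}$. By the choice of $p$, there are $a\ne b$ in $\Z_p$ with $\ell(l_a)=\ell(l_b)$ and $M_a=M_b$.

Define a sequence $(i_t)_{t\in\N}$ in $\Z_p$ as follows. An \emph{ordinary step} puts $i_{t+1}=i_t+1$. When $i_t+1=a$, we may instead \emph{slip} and put $i_{t+1}=b$. We slip infinitely often, with at least $2m+p$ ordinary steps between consecutive slips. For all $t$,
\begin{equation}\label{EqSlip}
\ell(l_{i_{t+1}})=\ell(Sl_{i_t})\qquad\text{and}\qquad M_{i_{t+1}}=M_{i_t+1}.
\end{equation}

A \emph{thread} is a sequence $(v_t)_{t\in\N}$ with $v_t\in N_{i_t}$ and $\ell(v_{t+1})=\ell(Sv_t)$ for all $t$. It is \emph{full} if the type of every upper point occurs on it infinitely often. We claim that for all $t$ and $v\in N_{i_t}$, some full thread has $v_t=v$.

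Since $S$ maps $N_i$ onto $N_{i+1}$, \eqref{EqSlip} allows us to extend a finite piece of a thread by one step in either direction. Starting from $v$, extend backward to time $0$, and forward until just after the next slip. When continuing forward, we may always replace the current point by one of the same type in the current set $N_{i_t}$.

If the current point lies in no stretch $I_n^m$, follow $S$ for fewer than $2m$ steps, all of them ordinary, to reach one. Now replace the current point by an idle point of the same phase in that stretch. Thus the thread reaches an idle block $n$.

The thread can follow $S$ in this block for as long as we wish, because idle points lie in every $N_i$. While it does so, the difference $\mathrm{ph}(v_t)-i_t$ is unchanged by ordinary steps and changes by $a-b$ at each slip. As $p$ is prime, we can wait for at least $p$ steps and reach a time $t$, just after a slip, at which
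\[
\mathrm{ph}(v_t)-i_t\equiv (n+1)/2\pmod p .
\]
Choose $j\equiv i_t$ with $-m-p<j\le-m$. The point $(n+1,j)$ lies in $N_{i_t}\cap I^m_n$ and has the same phase as $v_t$, so we may use it in place of $v_t$. Follow $S$ to $(n+1,m)$. This takes fewer than $2m+p$ steps, so no slip intervenes. Then pass to a point of the same phase in the idle block $n+2$, and repeat.

The thread meets every type of each idle block it visits, and every point $(n+1,j)$ with $|j|<m$ of each active block it crosses. The other active points have the types of idle points in adjacent blocks. Types are periodic in the block index, so the thread is full. This proves the claim.

Choose one full thread for each pair $(t,v)$ as in the claim. Let $P$ be the fork with a root $r$ and these threads as its maximal elements. Label $(r,t)$ by $\ell(l_{i_t})$, and label a thread at time $t$ by the type of its $t$-th point. At time $t$ the threads carry exactly the types in $M_{i_t}$, so $P\times\N$ is a labelled poset. Consecutive labels are sensible, by \eqref{EqSlip} and the definition of a thread.

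An eventuality of an upper point is realized by the type of some upper point, and that type recurs on every full thread. An eventuality of a lower point is realized by the type of some $l_i$, and $i_t=i$ infinitely often. So $P\times\N$ is a realizing system. Its labels are exactly the types of $\mathfrak P_p$, and Lemma \ref{LemTruth} completes the proof.
\end{proof}

\begin{thm}\label{ThmFinite}
A finite calculus whose rules are sound for fork models does not derive $\chi_p$ for any sufficiently large prime $p$.
\end{thm}

\begin{proof}
Let $s$ bound the number of subformulas in each rule, let $p>2^{s+2^s}$ be prime, and give $\mathfrak P_p$ the valuation of Lemma \ref{LemRefute}. It suffices to show that every instance of a rule preserves truth at all points.

Consider a rule $\varphi_1,\dots,\varphi_n/\psi$ and a substitution $\sigma$ such that each $\sigma\varphi_i$ holds everywhere. Give each variable $q$ the set defined by $\sigma q$ as its new value. This valuation is stable by Lemma \ref{LemStable}, and under it each $\varphi_i$ holds everywhere. Apply Lemma \ref{LemUnwind} to the subformulas of the rule. The premises are valid in the resulting fork model, so $\psi$ is valid there too. Hence $\psi$ belongs to every type, which means that $\sigma\psi$ holds everywhere under the original valuation.
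\end{proof}

\begin{cor}
In each of $\Lb$, $\Ldb$ and $\Lur$, the logic $\itle$ is not finitely axiomatizable. Neither is any extension of $\itle$ that is valid in all fork models.
\end{cor}

\begin{proof}
Such a logic contains every $\chi_p$ by Example \ref{ExChi}. Its axioms and the standard rules are sound for fork models.
\end{proof}

For instance, this applies to the logic of expanding posets of depth at most $n$, for each $n\ge2$.

\section{Special Classes of Frames}\label{SecSpecial}

\subsection{G\"odel temporal logic}

Let $\GTL$ be the set of formulas valid in all linear models. In $\Ldb$, this is the co-implication-free part of the logic of Aguilera et al.\ \cite{ADFMa}, who show that it is also the logic of the G\"odel semantics with truth values in $[0,1]$. Let $\CI_{\mathsf G}$ extend the basic calculus by chain induction for $d=2$ and
\[
(\varphi\to\psi)\vee(\psi\to\varphi),\qquad(\nx\varphi\to\nx\psi)\to\nx(\varphi\to\psi).
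\]

\begin{thm}\label{ThmGComplete}
In each of $\Lb$, $\Ldb$ and $\Lur$, the calculus $\CI_{\mathsf G}$ derives exactly the formulas of $\GTL$.
\end{thm}

\begin{proof}
Soundness is routine. Consider the canonical weak model, and write ${\uparrow}x$ for the set of points $y\geq x$. As usual, the first new axiom makes each ${\uparrow}x$ linear.

The second makes $S$ map ${\uparrow}x$ onto ${\uparrow}Sx$. Indeed, let $y\supseteq Sx$. If $(\nx\varphi\to\nx\psi)\in x$ and $\varphi\in y$, the axiom gives $(\varphi\to\psi)\in y$, so $\psi\in y$. Since $\nx$ commutes with finite conjunctions and disjunctions, the prime extension lemma gives $z\supseteq x$ that contains $\nx\varphi$ for all $\varphi\in y$ and omits $\nx\psi$ for all $\psi\notin y$. Then $Sz=y$.

Let $\Sigma$ be the set of subformulas of an underivable formula, and put
\[
M(x)=\{\ell(y):y\ge x\},\qquad E(x)=\{(\ell(y),\ell(Sy)):y\ge x\}.
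\]
The set $E(x)$ is linearly ordered by componentwise inclusion, and its projections are $M(x)$ and $M(Sx)$. The profile of $x$ determines $M(x)$, through the one-node trees.

Consider the finite linear orders $T$ with a monotone labelling whose range is some $M(x)$. These are moments. Put $T\step T'$ if $T$ is a suborder of $T'$ and, for some \emph{witness} $x$, the ranges of the labellings are $M(x)$ and $M(Sx)$, and $(\lambda_T(v),\lambda_{T'}(v))\in E(x)$ for all $v\in T$.

Suppose that $\lambda_T$ has range $M(x)$, that $y\ge x$, and that $\ell(y)=\lambda_T(v)$. Choose in ${\uparrow}x$ one point of each type, using $y$ for its own type. As ${\uparrow}x$ is linear, this defines a simulation $h$ of $T$ with $h(v)=y$. Relabel $T$ by $\ell\circ S\circ h$, and insert a node for each missing type of $M(Sx)$. We obtain a successor $T'$ with range $M(Sx)$ and $\lambda_{T'}(v)=\ell(Sy)$. Repeating this along the $2$-chains that Lemma \ref{LemReach} provides for $(x,y)$, we can realize any eventuality of $v$. Hence these moments form a quasimodel.

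Take a realizing path $(T_n)$, with labellings $\lambda_n$ and witnesses $x_n$, such that some label of $T_0$ omits the given formula. Let $P$ be the linear order $\bigcup_nT_n$. In the spirit of \cite{ADFMa}, we extend each $\lambda_n$ to a monotone map on all of $P$, so that $(\lambda_n(v),\lambda_{n+1}(v))\in E(x_n)$ for all $v$.

Treat the nodes one at a time, in order of appearance. For $v\in T_k\setminus T_{k-1}$, define $\lambda_n(v)$ successively for $n=k-1,\dots,0$. Choose $t$ with $(t,\lambda_{n+1}(v))\in E(x_n)$. Let $w<v<w'$ be the nearest nodes already treated, where they exist. If $t\subsetneq\lambda_n(w)$, the linearity of $E(x_n)$ gives $\lambda_{n+1}(v)\subseteq\lambda_{n+1}(w)$. Equality follows by monotonicity, and we put $\lambda_n(v)=\lambda_n(w)$. Symmetrically, if $t\supsetneq\lambda_n(w')$, put $\lambda_n(v)=\lambda_n(w')$. Otherwise put $\lambda_n(v)=t$.

Each $\lambda_n$ is now monotone with range $M(x_n)$, so $P\times\N$ is a labelled poset, and consecutive labels are sensible. An eventuality that $v$ has before it appears in the path is either realized by then or still present. So we have a realizing system, and Lemma \ref{LemTruth} gives a linear countermodel.
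\end{proof}

Theorem \ref{ThmFinite} does not apply to $\GTL$, since forks need not be linear. A different construction does, and it gives a stronger conclusion for the languages without `until' and `release'.

\begin{thm}\label{ThmVariables}
Work in $\Lb$ or $\Ldb$. Suppose that each rule of a calculus is sound for linear models and contains at most $k$ variables. Then some formula of $\itle$ is not derivable. In particular, no logic between $\itle$ and $\GTL$ can be axiomatized with finitely many variables.
\end{thm}

\begin{proof}
Fix $p>2^k$. A \emph{clock} is either $\infty$ or a pair $(n,\varepsilon)\in\N\times\{-1,1\}$. We think of $(n,\varepsilon)$ as announcing a shift by $\varepsilon$ after $n$ further steps.

For each clock $c$, take \emph{upper points} $u(h,c)$ for $h\in\Z$, and \emph{lower points} $l(g,c)$ for $1\le g\le p$. If $c=(n,\varepsilon)$, we require that also $1\le g+\varepsilon\le p$. Put $l(g,c)<u(h,c)$ for all $g,h$, and $u(h,c)<u(h',c)$ for $h<h'$. On both \emph{layers}, lower and upper, $S$ acts on the two arguments by
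\[
(h,(n+1,\varepsilon))\mapsto(h,(n,\varepsilon)),\qquad (h,(0,\varepsilon))\mapsto(h+\varepsilon,\infty),\qquad (h,\infty)\mapsto(h,\infty).
\]
This is an expanding poset.

Let $\nec\psi$ hold at a point if $\psi$ holds throughout its layer, and let $\ps\psi$ hold if $\psi$ holds somewhere in its layer. The other clauses are unchanged. Every upper point is above a lower point and every lower point is below an upper point, so truth is persistent. Since $S$ preserves layers, we have a weak model.

Call a set \emph{$m$-steady} if, for $n\ge m$, replacing a clock $(n,\varepsilon)$ by $\infty$ never affects membership. Call it \emph{steady} if it is $m$-steady for some $m$. Under a steady valuation, every formula defines a steady set. For implication, this holds because the replacement is an isomorphism between the sets of points above the two points concerned. The tense $\nx$ increases $m$ by one, and $\ps,\nec$ yield unions of layers.

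\emph{A failure of chain induction.} Let $a_g$ hold everywhere except at the points $l(g,c)$, and let $b_g$ hold at the points $u(h,c)$ with $h\ge g$. This valuation is steady. Put
\[
\Theta=\bigsqcup_{g=1}^p\big(-[a_g]_1\sqcap[b_g]_2\big),\qquad\psi=b_1\vee\dots\vee b_p .
\]
The chains satisfying $\Theta$ are the pairs $(l(g,c),u(h,c))$ with $h\ge g$. They are closed under $S$, and their second entries satisfy $\psi$. So the antecedent of \eqref{EqCR} holds everywhere. But $u(0,\infty)\not\models\psi$, so $\nec\psi$ fails at $u(1,\infty)$. Hence \eqref{EqCR}, with $\varphi=\bot$, fails at $l(1,\infty)$.

As in the proof of Theorem \ref{ThmFinite}, it remains to show the following. For a steady valuation and a finite subformula-closed set $\Sigma$ in at most $k$ variables, some linear model has exactly the same $\Sigma$-types.

\emph{Unwinding.} Choose $m$ such that all formulas of $\Sigma$ are $m$-steady. Choose $a<b$ such that $l(a,\infty)$ and $l(b,\infty)$ agree on the variables of $\Sigma$. These two points are fixed by $S$, lie in the same layer, and have the same points strictly above them. By induction on formulas, they have the same type.

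Consider \emph{states} $(g,z)\in\{1,\dots,p\}\times\Z$. An \emph{$\varepsilon$-move} leads from $(g,z)$ to $(g+\varepsilon,z+\varepsilon)$, provided this is a state. A \emph{slip} exchanges $(a,z)$ and $(b,z)$. Starting from $(g,z)$, we can move to $b$, slip to $a$ and move back to $g$, which increases $z$ by $b-a$. The reverse procedure decreases $z$. Thus $z$ can be driven arbitrarily far in both directions, by unit steps. It follows that there is an infinite sequence of moves and slips in which, for both signs $\varepsilon$, an $\varepsilon$-move is made infinitely often from each permitted $g$, and infinitely often from each $z$.

Let an $\varepsilon$-move from $(g,z)$ last $m+1$ instants, with state $(g,z)$ and clocks $(m,\varepsilon),\dots,(0,\varepsilon)$. Let slips take no time. This defines $g_t,z_t,c_t$ for all $t\in\N$. Let $P$ be $\Z$ with a new least element $r$, and put
\[
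\pi(r,t)=l(g_t,c_t),\qquad\pi(h,t)=u(h+z_t,c_t).
\]
Label $P\times\N$ by $\ell\circ\pi$. Since $\pi$ maps $P\times\{t\}$ isomorphically onto ${\uparrow}l(g_t,c_t)$, this is a labelled poset.

The points $\pi(x,t+1)$ and $S\pi(x,t)$ have the same type. Within a move they are equal. Between moves they differ only by slips and by the replacement of $\infty$ with a clock $(m,\varepsilon)$. So consecutive labels are sensible.

Finally, every type of a layer occurs at a point with a clock $(n,\varepsilon)$, $n\le m$. By the choice of the sequence, each orbit of $P\times\N$ meets every type of its layer infinitely often. So the system is realizing, and its labels are exactly the types of the weak model. Apply Lemma \ref{LemTruth}.
\end{proof}

\subsection{Classical products}

The obstacle of \S\ref{SecFinite} is not peculiar to intuitionistic logic. Consider the classical language with $\nx$, $\U$ and a modality $\nb$. For a modal logic $\mathsf L$, the product $\PTL\times\mathsf L$ consists of the formulas valid on $F\times\N$ for all frames $F$ of $\mathsf L$, where $\nb$ acts on the first coordinate. The standard rules now include $\varphi/\nb\varphi$.

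It is known that $\PTL\times\mathsf K$ is decidable and that $\PTL\times\mathsf{S5}$ is finitely axiomatizable \cite{GKWZ}. Kurucz and Marcelino \cite{KM} proved non-finite axiomatizability for products such as $\mathsf{K4.3}\times\mathsf K$, whose language has no `next'.

\begin{thm}\label{ThmProduct}
Suppose that $\mathsf L$ is valid on the countably infinite fork, under either its strict or its reflexive order. Then $\PTL\times\mathsf L$ is not finitely axiomatizable. In particular, this holds for $\mathsf L=\mathsf K$, $\mathsf{KD}$ and $\mathsf T$.
\end{thm}

\begin{proof}
Evaluate the classical language on $\mathfrak P_p$, with $\nb$ referring to $<$ or $\le$ as appropriate. Allow all stable sets as values, whether upward closed or not. At upper points, $\nb\varphi$ is equivalent to $\top$ or to $\varphi$. So every formula defines a stable set, as in Lemma \ref{LemStable}.

The construction in Lemma \ref{LemUnwind} is unchanged, and we may take $P$ to be countably infinite. Its labels respect $\nb$, because the threads at time $t$ carry exactly the types in $M_{i_t}$. They respect the tenses by the argument of Lemma \ref{LemTruth}. As in Theorem \ref{ThmFinite}, for large $p$ all consequences of a given finite set of valid axioms therefore hold everywhere in $\mathfrak P_p$.

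The formula
\[
a_0\wedge\nec\bigwedge_{i\in\Z_p}\big(a_i\to\nx a_{i+1}\wedge\nb(b_i\to q\wedge\nx b_{i+1})\big)\ \to\ \nb(b_0\to\nec q)
\]
is valid on all products, by the induction of Example \ref{ExChi}. It fails at $l_0$ if $a_i$ holds only at $l_i$, and $b_i,q$ are as in Lemma \ref{LemRefute}.
\end{proof}

\section{Concluding Remarks}\label{SecConc}

We have axiomatized $\itle$ and $\GTL$ in their own languages, and shown that the use of co-implication in \cite{FMZ,ADFMb} cannot be replaced by finitely many further axioms. Table \ref{TabResults} summarizes the situation.

\begin{table}[ht]
\begin{tabular}{|l|l|l|}
\hline
Logic & Language & Finite calculus\\
\hline
$\itle$ & $\nx,\ps$ & Yes \cite{DF18,BDF22}\\
$\itle$ & $\Ldb$ with co-implication & Yes \cite{FMZ}\\
$\itle$ & $\Lb$, $\Ldb$, $\Lur$ & No (Theorem \ref{ThmFinite})\\
\hline
$\GTL$ & $\Ldb$ with co-implication & Yes \cite{ADFMb}\\
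$\GTL$ & $\Lb$, $\Ldb$ & No (Theorem \ref{ThmVariables})\\
\hline
$\PTL\times\mathsf{S5}$ & $\nx,\mathsf U,\nb$ & Yes \cite{GKWZ}\\
$\PTL\times\mathsf{K}$ & $\nx,\mathsf U,\nb$ & No (Theorem \ref{ThmProduct})\\
\hline
\end{tabular}
\medskip
\caption{Existence of finite complete Hilbert calculi.}\label{TabResults}
\end{table}

Our negative results concern rules that preserve validity in each model, as the customary temporal rules do. They do not exclude rules that merely preserve theoremhood, or rules with side conditions on variables.

\begin{question}
Is $\itle$ generated by finitely many admissible rules without side conditions?
\end{question}

The proof of Theorem \ref{ThmVariables} relies on a point being unable to tell which shift will come next, and `until' can express this.

\begin{question}
In the language $\Lur$, is $\GTL$ finitely axiomatizable? Can $\itle$ be axiomatized in this language with finitely many variables?
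\end{question}

\end{document}
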